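\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\one}{\mathbf{1}}

\title{Line-of-Sight Percolation on Poisson-Voronoi Tessellations\\ without Coarse-Graining}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Le Gall, B\l{}aszczyszyn, Cali and En-Najjary proved that line-of-sight percolation on the edges of the Poisson-Voronoi tessellation of $\R^d$, $d\ge2$, has a subcritical and a supercritical phase. We give a short proof of their theorems, in which both phases follow from one first-moment estimate. Each edge is enclosed in a ball containing the Poisson points that define it. The Vitali covering lemma reduces the problem to chains of disjoint balls, and for such chains the Mecke formula factorizes. The proof uses no auxiliary lattice, no stabilization and no stochastic domination.
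\end{abstract}

\section{Introduction}

\subsection{Background and motivation}

Random graphs have served as models of wireless networks since the work of Gilbert~\cite{Gilbert}, with an infinite component standing for long-range communication. In a city, buildings confine the signal to the streets. Le Gall, B\l{}aszczyszyn, Cali and En-Najjary~\cite{LBCE} model this by taking the edges of a Poisson-Voronoi tessellation (PVT) as streets. Users form a Poisson process along the streets, and each crossroad carries a relay with probability $p$. Two nodes communicate when they share a street and are within distance $r$.

The main result of~\cite{LBCE} is that this model has a phase transition. It consists of three theorems, all of which we reprove in every dimension $d\ge2$.
\begin{itemize}
\item \textbf{Subcritical phase.} There is no percolation if the range is short and users are sparse.
\item \textbf{Supercritical phase.} For any range, there is percolation if relays and users are dense enough.
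\item \textbf{Permanently supercritical phase.} If the range is long and relays are dense enough, there is percolation without any users.
\end{itemize}

The difficulty is that the streets depend on one another at all distances. In~\cite{LBCE} each theorem is proved by a block construction on $\mathbb{Z}^d$, with three lemmas for each. These constructions rest on the stabilization and asymptotic essential connectedness of the PVT, taken from~\cite{HJC}, and on the domination theorem of Liggett, Schonmann and Stacey~\cite{LSS}.

Our proof avoids estimating the dependence. A street is defined by $d+2$ Poisson points and the emptiness of two spheres through them, and all of this fits in one ball. Streets whose balls are disjoint contribute independent factors to the Mecke formula. Overlapping balls can be thrown away, because by Vitali's lemma the remaining ones still cover the same set once their radii are tripled. A geometric series then shows that a rare kind of street cannot form large connected structures (Lemma~\ref{lem:chain}). Applied to the streets that the signal can cross, this gives the subcritical phase. Applied to the other streets, it gives both supercritical statements.

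Subsection~\ref{ss:related} discusses earlier work. Section~\ref{s:model} contains the model and the statements, Section~\ref{s:proofs} the proofs, and Section~\ref{s:conclusion} a further consequence and the limits of the method.

\subsection{Related works}\label{ss:related}

The model and the results reproved here are due to~\cite{LBCE}, which builds on the theory of Cox percolation of Hirsch, Jahnel and Cali~\cite{HJC}. The closest later work is by Corlin Marchand, Coupier and Henry~\cite{CCH}. They obtain a finer phase diagram for a planar variant, with Delaunay streets and random ranges. They too localize the tessellation through circumscribed circles, which they use to define stabilization radii. Hirsch and Jahnel~\cite{HJ} treat a Boolean model on Poisson lines, where stabilization fails, by multiscale arguments in the spirit of Gou\'er\'e~\cite{Gouere}.

For independent percolation of cells, Balister, Bollob\'as and Quas~\cite{BBQ} proved that the PVT has a non-trivial threshold, and Ziesche~\cite{Ziesche} gave criteria for general random tessellations. Comparison with a process on $\mathbb{Z}^d$ remains the usual tool; see~\cite{FT} for a recent example on Delaunay triangulations.

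The ingredients of our proof are classical. Excluding percolation of random balls through a moment of their radii goes back to Hall~\cite{Hall}. First-moment counts of Delaunay paths by the Mecke formula appear in the work of Hansen and M\"uller~\cite{HM} on the hyperbolic plane. The selection of disjoint balls is the finite Vitali lemma~\cite[Lemma~7.3]{Rudin}, and the passage from a finite cluster to its outer boundary is Peierls' argument~\cite{Peierls}. Our contribution is to use Vitali's selection to remove the dependence between streets. We have not found this step in the literature on these models.

\section{Model and main results}\label{s:model}

\subsection{Connectivity graph}

Let $d\ge2$ and let $X$ be a homogeneous Poisson process in $\R^d$, whose points we call \emph{nuclei}. The one-dimensional faces of its Voronoi tessellation are the \emph{streets}, and the vertices are the \emph{crossroads}. A street $e$ includes its endpoints and has length $|e|$.

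Fix $p\in[0,1]$, $\lambda\in[0,\infty)$ and $r\in(0,\infty]$. Given $X$, each street carries a Poisson process of \emph{users} with intensity $\lambda$ per unit length, and each crossroad carries a \emph{relay} with probability $p$, all independently. Let $Z$ be the set of users and relays. The \emph{connectivity graph} $\G$ has vertex set $Z$, and two of its nodes are adjacent if some street contains both and their distance is at most $r$. We say that $\G$ \emph{percolates} if it has an infinite component.

\subsection{Dimensionless model parameters}

Let $\bar l\in(0,\infty)$ be the mean length of the typical street. Following~\cite{LBCE}, put
\[
U=\lambda\bar l,\qquad H=\bar l/r,
\]
where $H=0$ stands for $r=\infty$. By scaling, the probability that $\G$ percolates is a function $P(p,U,H)$ of these parameters alone. It is non-decreasing in $p$ and $U$ and non-increasing in $H$. We may therefore assume that $X$ has intensity one, so that $\bar l$ depends only on $d$.

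\subsection{Results}

We start with the 0-1 law of~\cite{LBCE}. It is included for completeness and is not used in the proofs of the theorems.

\begin{proposition}\label{prop:mixing}
The point process $Z$ is mixing, and $P(p,U,H)\in\{0,1\}$ for all values of the parameters.
\end{proposition}

The constants $c$, $H_1$, $H_2$ and $p_0$ below depend only on $d$.

\begin{theorem}[Subcritical phase]\label{thm:sub}
There are $c>0$ and $H_1\in(0,\infty)$ such that $P(p,U,H)=0$ for all $p\in[0,1]$, $H\ge H_1$ and $U\le cH$. In particular, this holds for all $H\ge H_1$ and $U\le cH_1$.
\end{theorem}

\begin{theorem}[Supercritical phase]\label{thm:super}
There is $p_0\in(0,1)$ with the following property. For every $H\in[0,\infty)$ there is $U_1(H)<\infty$ such that $P(p,U,H)=1$ for all $p\ge p_0$ and $U\ge U_1(H)$.
\end{theorem}

\begin{theorem}[Permanently supercritical phase]\label{thm:perm}
With the same $p_0$, there is $H_2>0$ such that $P(p,U,H)=1$ for all $p\ge p_0$, $H\le H_2$ and $U\ge0$.
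\end{theorem}

These statements contain the three theorems of~\cite[Section~2.3]{LBCE}, including the requirement that in each of them the two thresholds do not depend on one another. They also show that the critical values
\begin{gather*}
U_c(p,H)=\inf\{U: P(p,U,H)>0\},\\
H_c=\sup\{H: P(1,0,H)>0\},\qquad p^*=\inf\{p: P(p,0,0)>0\}
\end{gather*}
are non-trivial. Here $H_c$ is the threshold for percolation of short streets, and $p^*$ is the threshold for site percolation on the crossroads.

\begin{corollary}\label{cor:critical}
We have $0<U_c(p,H)<\infty$ for $p\ge p_0$ and $H\ge H_1$. Moreover, $0<H_c<\infty$ and $0<p^*<1$.
\end{corollary}

\section{Proofs}\label{s:proofs}

\subsection{General approach}

We define a function $q$, the probability that the signal crosses a street of given length, and a finite measure $m$ on $(0,\infty)$ that depends only on $d$. Writing $m(f)=\int f\,dm$, we prove that almost surely
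\[
\text{$\G$ does not percolate if } m(q)<1,\qquad \text{$\G$ percolates if } m(1-q)<1 .
\]
The theorems follow by making $q$ close to $0$ or to $1$. We use three standard facts.

\begin{description}
\item[(F1) Voronoi-Delaunay duality] (\cite[Chapter~2]{Moller}, \cite[Section~10.2]{SW}). The following holds almost surely. The Voronoi cells are bounded polytopes. The crossroads are the centres $v$ of the open balls $B_v$ that contain no nucleus and have $d+1$ nuclei on their boundary. These nuclei span a simplex $T_v$, and the simplices $T_v$ form a face-to-face tessellation of $\R^d$. Two crossroads $v,w$ are the endpoints of a street if and only if $T_v$ and $T_w$ share a facet, that is, a face of dimension $d-1$. Distinct streets meet only at common endpoints. A bounded set meets finitely many streets and finitely many simplices.

\item[(F2) Mecke formula] (\cite[Theorem~4.4]{LP}). For measurable $F\ge0$, summing over $k$-tuples of distinct nuclei,
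\[
\E\sum_{z_1,\dots,z_k}F(z_1,\dots,z_k,X)=\int \E F\bigl(z_1,\dots,z_k,X\cup\{z_1,\dots,z_k\}\bigr)\,dz_1\cdots dz_k .
\]

\item[(F3) Connected boundaries] (\cite{CKL}; see also \cite[Theorem~1.1]{Cz}). If $W\subset\R^d$ is open and both $W$ and $\R^d\setminus W$ are connected, then $\partial W$ is connected.
\end{description}

\subsection{Preparation}

\paragraph{Passable streets.}
The users of a street cut it into segments, which we call \emph{gaps}. A street without users is a single gap.

\begin{definition}
A street is \emph{passable} if both its endpoints carry a relay and none of its gaps is longer than $r$. Otherwise it is \emph{blocked}.
\end{definition}

\begin{lemma}\label{lem:reduction}
Almost surely, $\G$ percolates if and only if there is an infinite self-avoiding path of passable streets.
\end{lemma}

\begin{proof}
The endpoints of a passable street are connected in $\G$, which gives one direction. Conversely, $\G$ is locally finite, so an infinite component contains an infinite self-avoiding path. This path can change street only at a relay, and each street has finitely many users, so it visits infinitely many relays. Between two successive relays it runs from one end of a street to the other in steps of length at most $r$. That street is therefore passable.
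\end{proof}

Given $X$, a street $e$ is passable with probability $q(|e|)$, where
\[
q=p^2g,\qquad g(\ell)=\Prob(\text{a Poisson process of intensity $\lambda$ on $[0,\ell]$ leaves no gap longer than $r$}).
\]
Given $X$, pairwise disjoint streets are passable independently, since they share no users and no crossroads. We have $g(\ell)=1$ for $\ell\le r$, while for $\ell>r$,
\begin{equation}\label{eq:g}
1-(1+\lambda\ell)e^{-\lambda r}\ \le\ g(\ell)\ \le\ (1-e^{-\lambda r})^{\lfloor \ell/r\rfloor}\ \le\ \lambda r .
\end{equation}
For the upper bound, each of $\lfloor\ell/r\rfloor$ consecutive intervals of length $r$ must contain a user. For the lower bound, a long gap starts either at $0$ or at a user, and is followed from there by an empty interval of length $r$. The expected number of such starting points is at most $(1+\lambda\ell)e^{-\lambda r}$.

\paragraph{The ball of a street.}
For $\y=(y_1,\dots,y_{d+1})\in(\R^d)^{d+1}$, consider the two spheres through $0,y_1,\dots,y_{d-1}$ that pass through $y_d$ and $y_{d+1}$ respectively. For Lebesgue-almost every $\y$ they are well defined and distinct, and we consider only such $\y$. Let
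\begin{itemize}
\item $\ell(\y)>0$ be the distance between their centres,
\item $\rho(\y)$ be the larger of their two \emph{diameters},
\item $A(\y)$ be the open ball bounded by the larger sphere (the first one in case of a tie).
\end{itemize}
Both spheres pass through $0$, so they lie in the closed ball $\bar B(0,\rho(\y))$. In particular $\rho(\y)\ge\max_j|y_j|$.

Let $e$ be a street with endpoints $v,w$. Write the $d$ common vertices of $T_v$ and $T_w$ as $x,x+y_1,\dots,x+y_{d-1}$, and the two other vertices as $x+y_d$ and $x+y_{d+1}$, fixing the labelling by a lexicographic rule. We call $(x,\y)$ the \emph{code} of $e$, and
\[
D_e=\bar B(x,\rho(\y))
\]
its \emph{ball}. By (F1), the code determines $e$, the length of $e$ is $\ell(\y)$, and $x+A(\y)$ contains no nucleus. The ball $D_e$ contains the closures of $B_v$ and $B_w$. By convexity it contains $e$, $T_v$ and $T_w$.

\paragraph{The measure $m$.}
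Let $\omega$ be the volume of the unit ball, so that $A(\y)$ has volume $\omega(\rho(\y)/2)^d$. Define a measure $m$ on $(0,\infty)$ by
\begin{equation}\label{eq:m}
m(f)=3^d\omega\int f(\ell(\y))\,(1+\rho(\y))^{3d}\,e^{-\omega(\rho(\y)/2)^d}\,d\y .
\end{equation}
Its total mass $M$ is finite. Indeed, for $f=1$ the integrand is at most $Ce^{-\rho(\y)}\le Ce^{-\max_j|y_j|}$, with $C$ depending only on $d$.

\subsection{The chain lemma}

\begin{lemma}\label{lem:chain}
Let $h:(0,\infty)\to[0,1]$ be measurable with $m(h)<1$. Suppose that streets are marked at random in such a way that, given $X$, any pairwise disjoint streets $e_1,\dots,e_n$ are all marked with probability at most $\prod_i h(|e_i|)$. Then almost surely there is $L<\infty$ such that
\[
|a-b|\le\max(|a|,L)
\]
whenever $a$ and $b$ lie in a connected set covered by finitely many balls of marked streets.
\end{lemma}

\begin{proof}
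Consider a sequence of marked streets $e_1,\dots,e_n$ with codes $(x_i,\y_i)$, and put $\rho_i=\rho(\y_i)$. We call it a \emph{chain} if
\begin{enumerate}
\item[(i)] the balls $\bar B(x_i,\rho_i)$ are pairwise disjoint,
\item[(ii)] $|x_{i+1}-x_i|\le3(\rho_i+\rho_{i+1})$ for $1\le i<n$,
\item[(iii)] $|x_1|\le9(\rho_1+\dots+\rho_n)$.
\end{enumerate}

\emph{Step 1: there are finitely many chains.}
Let $N_n$ be the number of chains of $n$ streets. Condition (i) has three consequences: the streets are pairwise disjoint, their $n(d+2)$ defining nuclei are distinct, and the empty balls $x_i+A(\y_i)$ are pairwise disjoint. By the first, $\E[N_n\mid X]$ is at most the sum of
\[
\prod_{i=1}^n h(\ell(\y_i))\,\one\{X\cap(x_i+A(\y_i))=\emptyset\}
\]
over all codes satisfying (i)--(iii). By the second, we may enlarge this to a sum over $n(d+2)$-tuples of distinct nuclei satisfying (i)--(iii), and apply (F2). By the third, the probability that all the balls are empty is a product. Hence
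\[
\E N_n\le\int_{\text{(i)--(iii)}}\ \prod_{i=1}^n h(\ell(\y_i))\,e^{-\omega(\rho_i/2)^d}\,dx_i\,d\y_i .
\]
Now drop (i), fix the $\y_i$, and integrate over $x_n,\dots,x_1$ in this order. The volume allowed by (ii) and (iii) is
\[
9^d\omega\Bigl(\sum_{i=1}^n\rho_i\Bigr)^d\ \prod_{i=1}^{n-1}3^d\omega(\rho_i+\rho_{i+1})^d\ \le\ 3^d\prod_{i=1}^n3^d\omega(1+\rho_i)^{3d},
\]
because $\sum_i\rho_i\le\prod_i(1+\rho_i)$ and $\rho_i+\rho_{i+1}\le(1+\rho_i)(1+\rho_{i+1})$. Comparing with \eqref{eq:m}, we get
\[
\E N_n\le3^d\,m(h)^n .
\]
This is summable, so almost surely there are finitely many chains in all. Let $L$ be the maximum of $6(\rho_1+\dots+\rho_n)$ over all chains, with $L=0$ if there are none.

\emph{Step 2: a connected set yields a chain.}
Let $\Gamma$ be a connected set covered by finitely many balls of marked streets, and let $a,b\in\Gamma$ satisfy $|a-b|>|a|$. We show that $|a-b|\le L$.

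Go through these balls in order of decreasing radius, keeping each one that is disjoint from all those kept before it. Every discarded ball meets a kept ball of at least the same radius, and so lies in its \emph{triple}, the concentric ball of three times the radius. Thus the kept balls are pairwise disjoint and their triples cover $\Gamma$.

The triples are finitely many closed sets and $\Gamma$ is connected. So there are distinct kept balls $D_{e_1},\dots,D_{e_n}$ such that the first triple contains $a$, the last contains $b$, and consecutive triples meet. Then (i) and (ii) hold, and
\[
|a-b|\le6\sum_{i=1}^n\rho_i,\qquad |x_1|\le|a|+3\rho_1\le|a-b|+3\rho_1\le9\sum_{i=1}^n\rho_i .
\]
The second inequality shows that $e_1,\dots,e_n$ is a chain, and the first then gives $|a-b|\le L$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sub}}

\begin{lemma}\label{lem:sub}
If $m(q)<1$, then almost surely $\G$ does not percolate.
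\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:chain} to the passable streets, with $h=q$. Since $e\subset D_e$, a finite path of passable streets is a connected set covered by their balls. So every path of passable streets starting at a crossroad $a$ stays within distance $\max(|a|,L)$ of $a$. Only finitely many streets meet this region, and Lemma~\ref{lem:reduction} concludes the proof.
\end{proof}

Since $m$ is a finite measure on $(0,\infty)$, there is $r_1>0$ with $m((0,r_1])<1/2$. By \eqref{eq:g} we have $q\le\one_{(0,r]}+\lambda r$. Hence $m(q)<1$ whenever $r\le r_1$ and $\lambda r\le1/(2M)$. As $\lambda r=U/H$, Theorem~\ref{thm:sub} follows with $H_1=\bar l/r_1$ and $c=1/(2M)$.\qed

\subsection{Proof of Theorems~\ref{thm:super} and~\ref{thm:perm}}

\begin{lemma}\label{lem:super}
If $m(1-q)<1$, then almost surely $\G$ percolates.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:chain} to the blocked streets, with $h=1-q$, and suppose that $\G$ does not percolate. Group the crossroads into clusters, two crossroads being in the same cluster if a path of passable streets joins them. Each crossroad has finite degree, so by Lemma~\ref{lem:reduction} all clusters are finite.

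Take the finitely many crossroads whose simplex meets $\bar B(0,L+1)$, and let $V$ be the union of their clusters. The set
\[
K=\bigcup_{v\in V}T_v
\]
is compact and contains $\bar B(0,L+1)$. It is connected, because neighbouring crossroads have intersecting simplices.

Call a facet \emph{separating} if it is shared by $T_v$ and $T_w$ with $v\in V$ and $w\notin V$. In that case the street $e$ from $v$ to $w$ is blocked, and the facet lies in $D_e$. The separating facets are finite in number, and they cover $\partial K$. Indeed, arbitrarily near any point of $\partial K$, a generic segment from the interior of $K$ to its complement avoids all faces of dimension at most $d-2$, and so crosses a separating facet. Therefore $\partial K$ is covered by finitely many balls of blocked streets.

Let $W$ be the unbounded component of $\R^d\setminus K$, which is unique since $d\ge2$. Its complement consists of $K$ and the bounded components of $\R^d\setminus K$. The closure of each such component meets $K$, so $\R^d\setminus W$ is connected. By (F3), $\partial W$ is a connected subset of $\partial K$.

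Finally, let $a$ and $b$ be the two extreme points of $K$ on the first coordinate axis. The rays beyond them lie in $W$, so $a,b\in\partial W$. They are on opposite sides of the origin and have norm greater than $L$. Hence $|a-b|=|a|+|b|>\max(|a|,L)$, which contradicts Lemma~\ref{lem:chain}.
\end{proof}

Choose $p_0\in(0,1)$ with $(1-p_0^2)M\le1/2$. Since $1-q\le(1-p^2)+(1-g)$, Lemma~\ref{lem:super} applies for all $p\ge p_0$ as soon as
\begin{equation}\label{eq:half}
m(1-g)<1/2 .
\end{equation}
Choose $r_2<\infty$ with $m((r_2,\infty))<1/2$. As $1-g\le\one_{(r,\infty)}$, condition \eqref{eq:half} holds for all $r\in[r_2,\infty]$ and all $\lambda\ge0$. This proves Theorem~\ref{thm:perm} with $H_2=\bar l/r_2$, and also the case $H=0$ of Theorem~\ref{thm:super}. For fixed $r<\infty$, \eqref{eq:g} shows that $g\to1$ pointwise as $\lambda\to\infty$. By dominated convergence, \eqref{eq:half} holds for all large $\lambda$, which proves Theorem~\ref{thm:super}.\qed

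\subsection{Proof of Corollary~\ref{cor:critical} and Proposition~\ref{prop:mixing}}

The three theorems give the bounds on $U_c$, as well as $H_2\le H_c\le H_1$ and $p^*\le p_0$. Since $m(q)\le p^2M$, Lemma~\ref{lem:sub} gives $p^*>0$. This proves Corollary~\ref{cor:critical}.

For Proposition~\ref{prop:mixing}, we use the standard device of storing all the randomness at the nuclei. Give each nucleus an independent mark, consisting of a sequence of uniform variables on $[0,1]$ and a sequence of Poisson processes of intensity $\lambda$ on $[0,\infty)$, all independent. Assign each crossroad and each street to the lexicographically smallest nucleus whose cell contains it. Each nucleus receives finitely many crossroads and streets; list them lexicographically, the streets by their midpoints. Its $k$th crossroad gets a relay if the $k$th uniform variable is at most $p$. Its $k$th street gets its users from the $k$th Poisson process, laid out from the lexicographically smaller endpoint.

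This realizes $Z$ and $\G$ as functions of a marked Poisson process that commute with translations. The marked process is mixing, because its restrictions to disjoint windows are independent and every event can be approximated by events depending on a bounded window. Hence $Z$ is mixing, and the translation-invariant event that $\G$ percolates has probability $0$ or $1$.\qed

\section{Model extensions and concluding remarks}\label{s:conclusion}

The measure $m$ does not depend on $(p,\lambda,r)$, so the parameters may vary jointly at no extra cost. For example, one obtains the critical number of users per street when the range is short.

\begin{corollary}
For every $p\ge p_0$, we have $U_c(p,H)\sim H\log H$ as $H\to\infty$.
\end{corollary}

\begin{proof}
Take $U=\alpha H\log H$ with $\alpha>0$, so that $e^{-\lambda r}=H^{-\alpha}$. Fix $\ell>0$ and let $H\to\infty$. By \eqref{eq:g},
\[
1-\bigl(1+\alpha(\ell/\bar l)H\log H\bigr)H^{-\alpha}\ \le\ g(\ell)\ \le\ (1-H^{-\alpha})^{\lfloor H\ell/\bar l\rfloor}
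\]
for large $H$. Thus $g\to0$ pointwise if $\alpha<1$, and $g\to1$ pointwise if $\alpha>1$. By dominated convergence, for large $H$ we have $m(q)<1$ in the first case and \eqref{eq:half} in the second. Lemmas~\ref{lem:sub} and~\ref{lem:super} and monotonicity in $U$ complete the proof.
\end{proof}

The proofs of Lemmas~\ref{lem:sub} and~\ref{lem:super} apply to any bond percolation on the streets in which, given $X$, a street $e$ is open with a probability $q(|e|)$ and pairwise disjoint streets are independent. On the other hand, Step~1 of Lemma~\ref{lem:chain} uses the Poisson law of the nuclei directly, whereas the block constructions of~\cite{HJC,LBCE} can be adapted to other stabilizing street systems. Our constants are crude, and we do not address the questions of~\cite{LBCE} about the exact shape of the phase diagram.

\end{document}
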